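\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}

\begin{document}

\title{Ricci determinants and volumes of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Miao and Zhang found the second largest volume of a compact K\"ahler manifold whose Ricci eigenvalues are everywhere at least $1$. We prove that the same sharp bound holds when the Ricci curvature is positive and the geometric mean of its eigenvalues is at least $1$ only on average. We also determine the second largest local volume of the anticanonical cone over a Fano manifold, with no stability assumption, and we find the manifolds that attain it.
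\end{abstract}
\maketitle

\section{Introduction}

A basic question in K\"ahler geometry is how large a manifold of positive Ricci curvature can be. Fujita \cite{F18} proved that a K-semistable Fano manifold $X$ of dimension $n$ satisfies $(-K_X)^n\le (n+1)^n$. Zhang \cite{Z22} extended this to all K\"ahler metrics with $\Ric(\omega)\ge\omega$.

The next value was found by Li and Miao \cite{LM}. If $X\not\cong\PP^n$ is K-semistable, then $(-K_X)^n\le 2n^n$, with equality exactly for the smooth quadric $Q^n$ and for $\PP^1\times\PP^{n-1}$. Li, Miao and Zhang \cite{LMZ} proved the corresponding bound $\int_X\omega^n\le(2\pi)^n2n^n$ when $X\not\cong\PP^n$ and $\Ric(\omega)\ge\omega$.

These results assume stability, or a lower bound for every Ricci eigenvalue at every point. The problem treated here is whether the gap survives under an integral hypothesis. The most direct version fails. Write $\det\Ric=\Ric(\omega)^n/\omega^n$ for the product of the eigenvalues. Its integral against $\omega^n$ is $(2\pi)^n(-K_X)^n$, and $(-K_X)^n$ can exceed even $(n+1)^n$. We show that the gap does survive for the geometric mean $(\det\Ric)^{1/n}$. Brackets $\langle\ \rangle$ denote the average with respect to $\omega^n$.

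\begin{theorem}\label{thm:A}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$ with positive Ricci curvature. If $X\not\cong\PP^n$, then
\[
\big\langle(\det\Ric)^{1/n}\big\rangle^n\int_X\omega^n\le(2\pi)^n\,2n^n .
\]
\end{theorem}

Equality holds for the K\"ahler--Einstein metrics on $Q^n$ and $\PP^1\times\PP^{n-1}$. The inequality of \cite{LMZ} quoted above follows at once, since $\Ric(\omega)\ge\omega$ gives $\det\Ric\ge1$. For smaller exponents we also have rigidity.

\begin{theorem}\label{thm:B}
Let $(X,\omega)$ be as in Theorem~\ref{thm:A}, with $X\not\cong\PP^n$, and let $0<p<1/n$. Then
\[
\big\langle(\det\Ric)^{p}\big\rangle^{1/p}\int_X\omega^n\le(2\pi)^n\,2n^n .
\]
Equality holds if and only if $X$ is $Q^n$ or $\PP^1\times\PP^{n-1}$ and the K\"ahler form $\Ric(\omega)$ is K\"ahler--Einstein.
\end{theorem}

The inequality is false for every $p>1/(n-1)$; see Example~\ref{ex}. We do not decide the range $1/n<p\le1/(n-1)$, and we do not classify the equality cases at $p=1/n$.

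The same estimate controls the local volume $\hvol$ at the vertex of the cone
\[
C(X)=\operatorname{Spec}\bigoplus_{m\ge0}H^0(X,-mK_X).
\]
This is the infimum of $A(w)^{n+1}\operatorname{vol}(w)$ over the valuations $w$ centered at the vertex, where $A$ is the log discrepancy. Han's inequality between local volumes and minimal log discrepancies \cite{H26} gives $\hvol(C(X))\le(n+1)^n$, which is the value for $\PP^n$.

\begin{theorem}\label{thm:C}
Let $X\not\cong\PP^n$ be any Fano manifold of dimension $n\ge2$. Then $\hvol(C(X))\le2n^n$. Equality holds if and only if $X$ is $Q^n$ or $\PP^1\times\PP^{n-1}$.
\end{theorem}

For K-semistable $X$ this is the theorem of Li and Miao. We use their theorem only to identify the equality cases.

The proofs use valuations along a minimal rational curve, with weights adapted to its normal bundle. This idea is due to Li and Miao \cite{LM}. In place of stability, we take a filtration that nearly minimizes a convex functional. We use the fact that its values are monotone in the directions in which the curve moves. The second fundamental form of the variety of minimal rational tangents supplies the remaining constraint.

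All varieties are defined over $\CC$.

\section{Filtrations and Ricci determinants}

In this section we introduce an invariant $V(X)$ that bounds the left side of Theorem~\ref{thm:A}. We then give a way to estimate it.

Let $X$ be a Fano manifold of dimension $n\ge2$ and put $R_m=H^0(X,-mK_X)$. Valuations on $X$ will be trivial or positive multiples of divisorial ones. Since Tian's $\alpha$-invariant is positive, there is a constant $C_X$ with
\begin{equation}\label{eq:alpha}
\lct(\operatorname{div}s)\ge (C_Xm)^{-1}\qquad(0\ne s\in R_m,\ m\ge1).
\end{equation}

Filtrations of $\bigoplus R_m$ are decreasing, left continuous, multiplicative and linearly bounded. For $0\neq s\in R_m$ put $\ord_\cF(s)=\max\{a\mid s\in\cF^aR_m\}$. A basis of $R_m$ is \emph{compatible} with $\cF$ if each $\cF^aR_m$ is spanned by part of it. For compatible bases $\{s_i\}$, the measures
\[
\frac{n!}{m^n}\sum_i\delta_{\ord_\cF(s_i)/m}
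\]
converge weakly to a measure $\mathrm{DH}_\cF$ of mass $(-K_X)^n$ \cite{BC11}.

Let $I^{(a)}_\bullet$ be the graded sequence of base ideals of the spaces $\cF^{am}R_m$. The \emph{log canonical slope} \cite{XZ20} is
\[
\mu(\cF)=\sup\{a\mid\lct(I^{(a)}_\bullet)\ge1\}.
\]
The following is proved in Section 3 of \cite{BLXZ}.

\begin{theorem}\label{thm:convex}
Let $\cF$ and $\cG$ be filtrations and let $0\le t\le1$. There is a filtration $\cF_t$ with the following properties. Any basis $\{s_i\}$ compatible with $\cF$ and $\cG$ is compatible with $\cF_t$, and
\[
\ord_{\cF_t}(s_i)=(1-t)\ord_\cF(s_i)+t\ord_\cG(s_i).
\]
Moreover $\mu(\cF_t)\le(1-t)\mu(\cF)+t\mu(\cG)$.
\end{theorem}

\begin{definition}
If $\ord_\cF\ge\epsilon m$ on every $R_m$ for some $\epsilon>0$, put
\[
\Psi(\cF)=\int x^{1-n}\,\mathrm{DH}_\cF(dx).
\]
For a valuation $v$ with $A(v)<1$, let $\cF_v$ be the filtration with $\ord_{\cF_v}(s)=v(s)+m(1-A(v))$ on $R_m$. Define
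\[
V(X)=\inf_{A(v)<1}\Psi(\cF_v).
\]
\end{definition}

The trivial valuation gives
\begin{equation}\label{eq:trivial}
V(X)\le(-K_X)^n.
\end{equation}

The next proof uses Berndtsson's convexity theorem in the way familiar from lower bounds for the $H$-functional (cf.\ \cite{DS20}).

\begin{proposition}\label{prop:analytic}
If $\omega$ is a K\"ahler form on $X$ with $\Ric(\omega)>0$, then
\[
\big\langle(\det\Ric)^{1/n}\big\rangle^n\int_X\omega^n\le(2\pi)^nV(X).
\]
\end{proposition}

\begin{proof}
Put $\Omega=\omega^n/\int_X\omega^n$ and $f=(\Ric(\omega)/2\pi)^n/\Omega$. Let $v$ be a valuation with $A(v)<1$. We must show that $(\int f^{1/n}\Omega)^n\le\Psi(\cF_v)$.

The form $\Omega$ defines a positively curved Hermitian metric on $-K_X$. Choose an $L^2(\Omega)$-orthonormal basis $\{s_i\}$ of $R_m$ compatible with $v$, and put $B_m=\sum|s_i|^2$. The Bergman kernel expansion \cite{MM07} gives $n!\,m^{-n}B_m\to f$ uniformly. For large $m$ consider the volume forms
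\[
\Omega_t=\Big(\sum_ie^{tv(s_i)}|s_i|^2\Big)^{-1/m}\Omega .
\]
They form a plurisubharmonic family of metrics on $-K_X$. Hence $L(t)=-\log\int\Omega_t$ is convex \cite{B15}.

We claim that $L(t)\le tA(v)+O(1)$ as $t\to\infty$. This is clear for trivial $v$. Let $v=c\ord_E$, and let $z$ be a local equation of $E$ at a general point, on a smooth model. Near that point $\Omega$ is comparable to $|z|^{2A(E)-2}$ times Lebesgue measure. On the region $|z|^2\le e^{-ct}$ all terms $e^{tv(s_i)}|s_i|^2$ are bounded. The $\Omega$-measure of this region is at least a constant times $e^{-tA(v)}$, which proves the claim. By convexity, $L'(0)\le A(v)$.

Put
\[
x_i=1-A(v)+v(s_i)/m,\qquad h_m=B_m^{-1}\sum_ix_i|s_i|^2.
\]
The inequality $L'(0)\le A(v)$ says that $\int h_m\Omega_0\le\int\Omega_0$. Since $\Omega_0/\Omega\to1$ uniformly, $\limsup\int h_m\Omega\le1$. Convexity of $x^{1-n}$ gives
\[
\int h_m^{1-n}B_m\Omega\le\sum_ix_i^{1-n}.
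\]
By H\"older's inequality,
\[
\Big(\int B_m^{1/n}\Omega\Big)^n\le\Big(\sum_ix_i^{1-n}\Big)\Big(\int h_m\Omega\Big)^{n-1}.
\]
Multiply by $n!/m^n$ and let $m\to\infty$.
\end{proof}

For $\epsilon>0$, let $\mathcal A_\epsilon$ be the set of filtrations with $\mu(\cF)\le1$ and $\ord_\cF\ge\epsilon m$ on every $R_m$. The argument for the next lemma is taken from \cite{XZ20}.

\begin{lemma}\label{lem:val}
If $\cF\in\mathcal A_\epsilon$, then $V(X)\le\Psi(\cF)$.
\end{lemma}

\begin{proof}
Fix $t>1$. We first find a valuation $v$ with
\begin{equation}\label{eq:dom}
\ord_\cF(s)\le v(s)+m(t-A(v))\qquad(0\ne s\in R_m).
\end{equation}
If always $\ord_\cF(s)\le tm$, take $v$ trivial. Otherwise $I_\bullet^{(a)}\neq0$ for some $a>t$. Since $\lct(I_\bullet^{(t)})<1$, some divisor $E$ over $X$ has $\ord_E(I_\bullet^{(t)})>A(E)$.

The function $\phi(a)=\ord_E(I_\bullet^{(a)})$ is nondecreasing and convex, and it vanishes for $a\le0$. Choose $t_0<t$ with $\phi(t_0)=A(E)$, and let $\xi>0$ be a subgradient of $\phi$ at $t_0$. With $a=\ord_\cF(s)/m$ we have
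\[
\ord_E(s)/m\ge\phi(a)\ge A(E)+\xi(a-t_0).
\]
So $v=\xi^{-1}\ord_E$ satisfies \eqref{eq:dom}.

A section with $v(s)=0$ shows that $A(v)<t$. Then \eqref{eq:dom} gives
\[
\Psi(\cF)\ge t^{1-n}\Psi(\cF_{v/t})\ge t^{1-n}V(X).
\]
Let $t\to1$.
\end{proof}

We write $|z|=\sum z_i$ for $z\in\RR^k_{\ge0}$. For $1\le k\le n-1$ and $c,\lambda>0$, put
\begin{equation}\label{eq:M}
\begin{split}
M(c)&=\sup_{\rho>0}\frac{\rho^k}{k!}\Big(c+\frac{\lambda k\rho}{k+1}\Big)^{1-n}\\
&=\frac{(k+1)^k}{k!\,\lambda^k}\cdot\frac{(n-1-k)^{n-1-k}}{(n-1)^{n-1}}\cdot c^{\,k+1-n},
\end{split}
\end{equation}
where $0^0=1$.

\begin{lemma}\label{lem:ray}
Let $D\subset\RR^k_{\ge0}$ be a bounded Borel set, star-shaped about $0$. Let $F\ge\epsilon>0$ be a Borel function on $D$ that is nonincreasing along every ray from $0$. Then
\[
\int_DF^{1-n}dz\le M(c)^{1/n}\Big(\int_D(c+\lambda|z|)F^{-n}dz\Big)^{(n-1)/n}.
\]
\end{lemma}

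\begin{proof}
Write $dz=r^{k-1}dr\,d\sigma$, where $r=|z|$ and $\sigma$ has total mass $1/(k-1)!$. Consider a ray that meets $D$ in a segment with endpoints $r=0$ and $r=\rho$. Put
\[
P=\int_0^\rho F^{-n}r^{k-1}dr,\qquad P'=\int_0^\rho(c+\lambda r)F^{-n}r^{k-1}dr.
\]
Both $r$ and $F^{-n}$ are nondecreasing on the segment. Chebyshev's integral inequality gives $P'\ge(c+\lambda k\rho/(k+1))P$. By H\"older's inequality,
\[
\int_0^\rho F^{1-n}r^{k-1}dr\le(\rho^k/k)^{1/n}P^{(n-1)/n}\le\big((k-1)!\,M(c)\big)^{1/n}(P')^{(n-1)/n}.
\]
Integrate against $\sigma$ and apply H\"older's inequality once more.
\end{proof}

Given a well-ordering of $\NN^n$ that is compatible with addition, the \emph{leading exponent} of a nonzero power series is the least exponent occurring in it.

\begin{definition}\label{def:chart}
Let $\Sigma\subset\RR_{\ge0}^{n-k}$ be a polytope and $\ell$ a linear form on $\RR^{n-k}$ with nonnegative coefficients. Give $(\alpha,\gamma)\in\NN^{n-k}\times\NN^k$ the \emph{weight} $\ell(\alpha)+|\gamma|$. A \emph{chart of type} $(\Sigma,\ell)$ consists of
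\begin{itemize}
\item a holomorphic map $\Phi:U\times B\to X$, where $U\subset\CC^{n-k}$ and $B\subset\CC^k$ are polydiscs about $0$;
\item a trivialization of $\Phi^*(-K_X)$;
\item a well-ordering of $\NN^n$, compatible with addition, in which smaller weights come first.
\end{itemize}
We require the following for every $b\in B$, in the coordinates centered at $(0,b)$.
\begin{enumerate}
\item[(i)] For $0\ne s\in R_m$, the leading exponent $\nu_b(s)$ of $\Phi^*s$ lies in $m\Sigma\times\NN^k$.
\item[(ii)] The map $\Phi$ is a local biholomorphism at some point where all coordinates of positive weight vanish.
\end{enumerate}
\end{definition}

The next lemma is a form of the differentiation technique of Ein, K\"uchle and Lazarsfeld \cite{EKL}; see also \cite{FL}.

\begin{lemma}\label{lem:diff}
Fix a chart and a subspace $W\subset R_m$. For $b$ outside a proper analytic subset of $B$, the set $\nu_b(W\setminus0)$ is stable under lowering any positive entry of $\gamma$ by $1$.
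\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $\mathcal O(B)$. Sending $s$ to the Taylor series of $\Phi^*s(p,b+z)$ in $(p,z)$ defines a $K$-linear map $W\otimes K\to K[[p,z]]$. It is injective, because Taylor expansion at any one point is injective on $W$.

Take a basis of $W\otimes K$ with distinct leading exponents and leading coefficients $1$. Let $\Gamma$ be the set of these exponents. Away from the poles of its coefficients, the basis specializes to a basis of $W$ with the same leading exponents. So $\nu_b(W\setminus0)=\Gamma$ there.

The operator $1\otimes\partial/\partial b_j$ on $W\otimes K$ acts on Taylor series as $\partial/\partial b_j-\partial/\partial z_j$. Apply it to a series with leading exponent $(\alpha,\gamma)$, where $\gamma_j>0$. The result has leading exponent $(\alpha,\gamma-e_j)$, which therefore lies in $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:chart}
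Suppose that $X$ has a chart of type $(\Sigma,\ell)$ with $1\le k\le n-1$. Put $A=\ell(1,\dots,1)+k$. Then for $0<\lambda<1/A$,
\[
V(X)\le n!\int_\Sigma M\big(1-\lambda A+\lambda\ell(p)\big)\,dp.
\]
\end{proposition}

\begin{proof}
Call the right side $I$. Put $\epsilon=1-\lambda A$ and $V_\epsilon=\inf_{\mathcal A_\epsilon}\Psi$. By Lemma~\ref{lem:val} it suffices to show $V_\epsilon\le I$.

Fix $0<t\le1/2$ and choose $\cF\in\mathcal A_\epsilon$ with $\Psi(\cF)\le V_\epsilon+t^2$. There are countably many distinct spaces $\cF^aR_m$. Choose $b$ so that Lemma~\ref{lem:diff} holds for all of them.

Let $w(s)$ be the weight of $\nu_b(s)$. Near the point given by (ii), the sections with $w(s)\ge a>0$ lie in the ideal generated by the monomials of weight at least $a$. That ideal has log canonical threshold at most $A/a$. Hence $w\le AC_Xm$ on $R_m\setminus 0$ by \eqref{eq:alpha}, and the filtration defined by $w$ has log canonical slope at most $A$. It follows that
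\[
\ord_\cG(s)=\epsilon m+\lambda w(s)
\]
defines a filtration $\cG\in\mathcal A_\epsilon$, with $\ord_\cG\le(1+C_X)m$.

For each $(\alpha,\gamma)\in\Gamma_m:=\nu_b(R_m\setminus0)$, choose a section with this leading exponent and with $\ord_\cF$ as large as possible. Write $mF(\alpha,\gamma)$ and $mG(\alpha,\gamma)$ for its orders with respect to $\cF$ and $\cG$. Then
\begin{equation}\label{eq:level}
\{F\ge a\}=\nu_b(\cF^{am}R_m\setminus0).
\end{equation}
So the chosen sections form a basis compatible with $\cF$. The basis is also compatible with $\cG$, since its leading exponents are distinct.

Since $F\ge\epsilon$, $\epsilon\le G\le1+C_X$ and $t\le1/2$, Taylor's formula gives
\[
((1-t)F+tG)^{1-n}\le F^{1-n}-(n-1)t(G-F)F^{-n}+O(t^2).
\]
Here and below, implied constants depend only on $X$ and $\epsilon$. By Theorem~\ref{thm:convex} we have $\cF_t\in\mathcal A_\epsilon$, so $\Psi(\cF_t)\ge\Psi(\cF)-t^2$. Summing over $\Gamma_m$, we obtain
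\begin{equation}\label{eq:J}
J:=\limsup_{m\to\infty}\frac{n!}{m^n}\sum_{\Gamma_m}GF^{-n}\le V_\epsilon+O(t).
\end{equation}

Now fix $\alpha$. Let $D$ be the union of the cubes $(\gamma+[0,1)^k)/m$ with $(\alpha,\gamma)\in\Gamma_m$, and regard $F$ as a step function on $D$. By \eqref{eq:level} and the choice of $b$, Lemma~\ref{lem:ray} applies. With $c_\alpha=\epsilon+\lambda\ell(\alpha/m)$ it gives
\[
\frac1{m^k}\sum_\gamma F^{1-n}\le M(c_\alpha)^{1/n}\Big(\frac1{m^k}\sum_\gamma\Big(G+\frac{\lambda k}m\Big)F^{-n}\Big)^{(n-1)/n}.
\]
Sum over $\alpha\in m\Sigma$, use H\"older's inequality, and let $m\to\infty$. The result is
\[
V_\epsilon\le\Psi(\cF)\le I^{1/n}J^{(n-1)/n}.
\]
Insert \eqref{eq:J} and let $t\to0$. This gives $V_\epsilon\le I$.
\end{proof}

\section{Charts along minimal rational curves in a Fano manifold}

Let $X\not\cong\PP^n$ be a Fano manifold of dimension $n\ge2$. Fix an irreducible dominating component of the space of rational curves on $X$ with the smallest anticanonical degree $d$. Its general member is \emph{standard}, that is, an immersion $f:\PP^1\to X$ with normal bundle
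\[
N=\mathcal O(1)^{d-2}\oplus\mathcal O^{n-d+1}
\]
(IV.2.9 in \cite{K96}). We have $2\le d\le n$ by \cite{CMS}.

For general $x\in X$, let $\cC_x\subset\PP(T_xX)$ be the closure of the set of tangent directions of members through $x$. It has pure dimension $d-2$. We need Theorem 3.1 of \cite{A06}, in the following form.

\begin{theorem}\label{thm:linear}
Suppose that $\cC_x$ is a union of linear subspaces for general $x$. Then there is a $\PP^{d-1}$-bundle with a dominant, generically finite morphism to $X$ that maps general lines in the fibers birationally onto members of the family.
\end{theorem}

Put $a_j=j^j/j!$. The ratio $T_j=a_{j+1}/a_j=(1+1/j)^j$ increases with $j$. Note that $a_{k+1}=(k+1)^k/k!$.

\begin{proposition}\label{prop:linear}
If $\cC_x$ is a union of linear subspaces for general $x$, then $V(X)\le2n^n$.
\end{proposition}

\begin{proof}
Put $k=n-d+1$. Trivialize the bundle of Theorem~\ref{thm:linear} over a small general polydisc $B\subset\CC^k$. This gives a map $\PP^{d-1}\times B\to X$ that pulls $-K_X$ back to $\mathcal O(d)$.

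Take affine coordinates on $\PP^{d-1}$ centered at a general point. The elements of $R_m$ become polynomials of degree at most $dm$ in these coordinates. Order exponents first by $|\gamma|$ and then lexicographically. We get a chart with $\ell=0$ and $\Sigma=\{|p|\le d\}$, a simplex of volume $a_d$.

If $k<n-1$, take $\lambda=1/(n-1)$. Then \eqref{eq:M} gives $M(1-\lambda k)=a_{k+1}$. If $k=n-1$, the same value is the limit as $\lambda\to1/k$. Proposition~\ref{prop:chart} and the monotonicity of $T_j$ give
\[
V(X)\le n!\,a_da_{n+2-d}\le n!\,a_2a_n=2n^n.\qedhere
\]
\end{proof}

From now on we assume that $\cC_x$ is not a union of linear subspaces. In particular $d\ge3$. Put
\[
k=n-d.
\]

Let $f$ be a general parametrized member, and let $u$ be the affine coordinate on $\PP^1$. The space $\operatorname{Hom}(\PP^1,X)$ is smooth at $f$, and evaluation at $u=0$ is a submersion there. Choose a germ of submanifold $S\subset X$ at $f(0)$, of dimension $k+1$, transverse to the positive part of $f^*T_X$. Inside the preimage of $S$ we can choose a family of standard curves
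\[
\Phi(u,y,z),\qquad y=(y_1,\dots,y_{d-2}),\quad z=(z_0,\dots,z_k),
\]
parametrized by a small polydisc, with the following properties.
\begin{itemize}
\item $\Phi(\cdot,0,0)=f$, and $\Phi(0,y,z)$ is the point of $S$ with coordinates $z$.
\item On each curve, the $\partial\Phi/\partial y_i$ give a basis of the sections of $N$ vanishing at $u=0$.
\item On each curve, the $\partial\Phi/\partial z_j$ give a frame of $N/\mathcal O(1)^{d-2}$.
\end{itemize}
Thus $\Phi$ is a local biholomorphism where $u\ne0$. Since $\Phi^*(-K_X)$ is the pullback of $\mathcal O(d)$, we can trivialize it over $u\neq\infty$ so that
\begin{equation}\label{eq:deg}
\Phi^*s\text{ is a polynomial of degree at most $dm$ in $u$, for every }s\in R_m.
\end{equation}

For fixed $z$, the vectors $T(y)=\partial_u\Phi(0,y,z)$ parametrize a smooth branch of $\cC_x$, where $x=\Phi(0,0,z)$. Modulo $T(0)$ and the $\partial_{y_i}T(0)$, write
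\[
T(y)\equiv\sum_{j=0}^kq_j(y)\,\partial_{z_j}\Phi(0,0,z)+O(\|y\|^3).
\]
The quadratic forms $q_j$ make up the second fundamental form of the branch. They depend holomorphically on $z$. Let $r$ be the dimension of their span. As $f$ is general, $r$ is constant near $z=0$, and our assumption gives $r\ge1$.

If $r=1$, the image of the second fundamental form is a line field on $S$. We then choose the coordinates $z$ so that this field is spanned by $\partial/\partial z_0$. Thus $q_1=\dots=q_k=0$ for all $z$ in this case. For any $r$, linear changes of coordinates let us assume that the coefficient of $y_1^2$ in $q_0$ is nowhere zero.

Write monomials as $u^iy^\beta z_0^j(z')^\gamma$, where $z'=(z_1,\dots,z_k)$. Let $\Sigma\subset\RR^d_{\ge0}$ be the simplex
\begin{equation}\label{eq:Sigma}
\tfrac12\beta_1+\beta_2+\dots+\beta_{d-2}+j\le i\le d.
\end{equation}
Its volume is $2a_d$.

\begin{proposition}\label{prop:quadric}
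Let $g=2$, or let $g=3$ and $r=1$. Then $\Phi$ defines a chart of type $(\Sigma,\ell)$ with $\ell=(|\beta|+2j)/g$, in which $z'$ is the coordinate on $B$.
\end{proposition}

\begin{proof}
For this proof multiply all weights by $g$. So $u,y,z_0,z'$ have weights $0,1,2,g$. Order exponents by these rules, applied in turn:
\begin{enumerate}
\item smaller weight comes first;
\item lexicographically larger $\gamma$ comes first;
\item smaller $i+j$ comes first;
\item smaller $j$ comes first;
\item lexicographically larger $\beta$ comes first.
\end{enumerate}
This is a well-ordering compatible with addition. Condition (ii) of Definition~\ref{def:chart} holds at points with $u\ne0$. All our normalizations are preserved by translating $z'$, so it is enough to check (i) at $b=0$.

\emph{Coordinates on $X$.} Near $u=0$, the fields $u^{-1}\partial_{y_i}\Phi$ and $\partial_{z_j}\Phi$ give a frame of $N$. Choose coordinates $(\xi,\eta,\zeta)$ on $X$ such that $f(u)=(u,0,0)$ and $d\eta,d\zeta$ is the dual frame. For the moment give every $z_j$ weight $2$, and write $O_a$ for terms of weight at least $a$. Then
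\[
\Phi^*\xi=u+O_1,\qquad\Phi^*\eta=uy+O_2,\qquad\Phi^*\zeta_j=z_j+Q_j(u,y)+O_3,
\]
where $Q_j$ is quadratic in $y$. Since $\Phi(0,y,0)$ is constant, $Q_j=uq_j(y)+u^2Q_j'(u,y)$. Replacing $\zeta_j$ by $\zeta_j-Q_j'(\xi,\eta)$, we may assume $Q_j=uq_j(y)$.

Now restore the weight $g$ of $z'$. The parts of lowest weight of the pulled back coordinates are
\begin{equation}\label{eq:initial}
u,\qquad uy,\qquad z_0+uq_0(y),\qquad z_j+P_j(u,y,z_0)\quad(1\le j\le k),
\end{equation}
where $P_j$ has weight $g$. For $g=3$ this uses $q_1=\dots=q_k=0$. Substituting \eqref{eq:initial} is injective on $\CC\{\xi\}[\eta,\zeta]$.

\emph{Rules (1)--(3).} Let $0\ne s\in R_m$. A change of trivialization multiplies the part of lowest weight by a unit of $\CC\{u\}$. So the part of lowest weight of $\Phi^*s$ is obtained by substituting \eqref{eq:initial} into some nonzero $H_0\in\CC\{\xi\}[\eta,\zeta]$.

Rule (2) selects the coefficient of the lexicographically largest monomial in $\zeta_1,\dots,\zeta_k$ that occurs in $H_0$. Rule (3) selects the homogeneous part of lowest ordinary degree of that coefficient. Thus the terms that remain are
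\[
(z')^\gamma H(u,\ uy,\ z_0+uq_0(y))
\]
for a nonzero homogeneous polynomial $H(\xi,\eta,\zeta_0)$.

\emph{Rules (4) and (5).} The quadric $Q=\xi\zeta_0-q_0(\eta)$ is irreducible, and it becomes $uz_0$ under the substitution. Write $H=Q^jH'$, where $H'$ has degree $D$ and is not divisible by $Q$. Then $H'(1,y,q_0(y))\ne0$, and rule (4) selects
\[
(z')^\gamma z_0^j\,u^{D+j}H'(1,y,q_0(y)).
\]
Hence $i=D+j$, and $i\le dm$ by \eqref{eq:deg}.

We can express $y_1^2$ through $q_0$ and quadratic monomials of smaller degree in $y_1$. Doing so repeatedly, we write $H'(1,y,q_0)$ as a linear combination of the products
\[
y_1^\delta y_2^{\beta_2}\cdots y_{d-2}^{\beta_{d-2}}q_0^{\,c},\qquad\delta\in\{0,1\},\quad\delta+\beta_2+\dots+\beta_{d-2}+c\le D.
\]
Their lexicographically largest exponents $(\delta+2c,\beta_2,\dots,\beta_{d-2})$ are distinct. So the exponent selected by rule (5) is one of them. It satisfies
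\[
\tfrac12\beta_1+\beta_2+\dots+\beta_{d-2}\le D=i-j,
\]
which is \eqref{eq:Sigma}.
\end{proof}

One case needs a separate argument.

\begin{lemma}\label{lem:codim2}
If $k=1$ and $r=2$, then $(-K_X)^n\le5(n-1)^n<2n^n$.
\end{lemma}

\begin{proof}
Let $x=f(0)$ and let $\cC\subset\PP^{n-1}$ be the component of $\cC_x$ parametrized by $T(y)$. It has codimension $2$. It is nondegenerate because $r=2$, so $\deg\cC\ge3$.

Suppose that $s\in R_m$ has order $a$ at $x$, with leading form $H$. Up to a constant, the part of $\Phi^*s$ of degree $a$ in $(u,z)$ is
\[
H\Big(uT(y)+\sum_jz_j\,\partial_{z_j}\Phi(0,0,0)\Big).
\]
By \eqref{eq:deg}, $H$ has multiplicity at least $a-dm$ along $\cC$. Therefore
\begin{equation}\label{eq:count}
\dim R_m\le\sum_{a\ge0}\dim\{H\in\CC[t_1,\dots,t_n]_a\mid\operatorname{mult}_\cC H\ge a-dm\}.
\end{equation}
By semicontinuity of multiplicity, this remains true if $\cC$ is replaced by a subvariety of one of its limits under a one-parameter subgroup. In particular, we may replace $\cC$ by the cone over a general linear section.

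Suppose that $\deg\cC\ge4$. A general plane section contains four points in general position, and these form a complete intersection of two conics. The symbolic powers of their ideal are its ordinary powers. They have the same Hilbert functions as the powers of $(t_1^2,t_2^2)$. So \eqref{eq:count} bounds $\dim R_m$ by the number of $\alpha\in\NN^n$ with
\[
\tfrac12(\alpha_1+\alpha_2)+\alpha_3+\dots+\alpha_n\le dm.
\]
This gives $(-K_X)^n\le4d^n$.

Suppose that $\deg\cC=3$. A general curve section is a twisted cubic, which degenerates to a chain of three coordinate lines. So $\dim R_m$ is at most the number of $\alpha\in\NN^n$ with
\[
\alpha_i+\alpha_{i+1}+\alpha_5+\dots+\alpha_n\le dm\qquad(i=1,2,3).
\]
The polytope $\{\alpha\in\RR_{\ge0}^4\mid\alpha_i+\alpha_{i+1}\le1\}$ has volume $5/4!$. This gives $(-K_X)^n\le5d^n$.

Finally, $d=n-1$ and $5(1-1/n)^n<5/e<2$.
\end{proof}

We now evaluate Proposition~\ref{prop:chart} on the chart of Proposition~\ref{prop:quadric}, for $k\ge1$. Here $A=k+d/g$. For $0<\tau\le1$ put
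\[
\lambda=\frac{\tau}{d-1+k\tau},\qquad\theta=\frac{\tau d}{g(d-1)},\qquad h=\frac{|\beta|+2j}{d}-1.
\]
Then $\theta<1$, so $\lambda A<1$, and $1-\lambda A+\lambda\ell=(1-\lambda k)(1+\theta h)$. By \eqref{eq:M},
\begin{equation}\label{eq:bound}
V(X)\le2n^n\cdot\frac{\psi E}{\Pi_k}.
\end{equation}
In this formula $E$ is the mean of $(1+\theta h)^{1-d}$ over $\Sigma$, and
\[
\psi=\tau^{-k}\Big(\frac{d-1+k\tau}{d-1+k}\Big)^{d-1+k},\qquad
\Pi_k=\frac{a_{d+k}}{a_da_{k+1}}=\prod_{j=1}^k\frac{T_{d+j-1}}{T_j}.
\]

\begin{lemma}\label{lem:num}
In each of the following cases, $\psi E<\Pi_k$ for a suitable $\tau$:
\begin{enumerate}
\item[(i)] $g=3$, $d=3$, $k\ge1$;
\item[(ii)] $g=3$, $d\ge4$, $k=1$;
\item[(iii)] $g=2$, $d\ge4$, $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $h$ at the vertices of $\Sigma$ are $-1,-1,1,1$ and $d-3$ zeros. The mean of $h^i$ over a $d$-simplex is $i!\,d!/(d+i)!$ times the $i$-th complete symmetric function of the vertex values. Here these symmetric functions have generating series $(1-t^2)^{-2}$. Hence
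\begin{equation}\label{eq:E}
E=\sum_{j\ge0}\frac{(j+1)\,d(d-1)}{(d+2j-1)(d+2j)}\,\theta^{2j}.
\end{equation}
Note also that $\Pi_k$ increases with $k$.

In case (i) take $\tau=1$. Then $\psi=1$, $\theta=1/2$, and
\[
E=12(\log3-1)<1.184<\tfrac{32}{27}=\Pi_1.
\]

Assume now that $d\ge4$, and put $\delta=1/(2d+3)$. We first bound $E$, $\psi$ and $\Pi_k$.

The ratio of the coefficient of $\theta^{2j+2}$ to that of $\theta^{2j}$ in \eqref{eq:E} is $(j+2)\rho_j/(j+1)$, where
\[
\rho_j=\frac{D(D-1)}{(D+1)(D+2)},\qquad D=d+2j.
\]
The quantity
\[
(j+2)(1-\rho_j)=\frac{D-d+4}{D+1}\cdot\frac{2D+1}{D+2}
\]
increases with $j$. So $(j+2)\rho_j\le j+2\rho_0$, and comparison with the binomial series gives $E\le(1-\theta^2)^{-2\rho_0}$. Moreover
\[
\rho_0\theta^2=\frac{\tau^2}{g^2}\cdot\frac{d^3}{(d^2-1)(d+2)}\le\frac{\tau^2}{g^2}(1-3\delta).
\]
The function $-\theta^{-2}\log(1-\theta^2)$ is increasing. At $\theta=4/9$, $8/15$, $4/7$ it is less than $1.125$, $1.18$, $1.22$ respectively. Therefore
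\begin{equation}\label{eq:logE}
\log E\le(1-3\delta)\cdot
\begin{cases}
0.25&\text{if }\tau/g=1/3,\\
0.38&\text{if }\tau/g=2/5,\\
0.61&\text{if }\tau/g=1/2\text{ and }d\ge8.
\end{cases}
\end{equation}

The inequalities $\log(1-x)\le-x-x^2/2$ and $\log(1+x)\le x$ give
\begin{align}
\log\psi&\le k(\tau-1-\log\tau)-\frac{k^2(1-\tau)^2}{2(d-1+k)},\label{eq:psi1}\\
\log\psi&\le(d-1)(\log\tau+\tau^{-1}-1).\label{eq:psi2}
\end{align}

From $\log T_j\ge1-1/(2j+1)$ we get
\[
\log\Pi_k\ge c_k-\sum_{j=0}^{k-1}\frac1{2d+2j+1},\qquad c_k=k-\log a_{k+1}.
\]
Here $c_1>0.306$, $c_2>0.495$, $c_3>0.632$ and $c_4>0.74$. For $k=4$ the sum is at most $4\delta$. So $\log\Pi_k>0.74-4\delta$ for all $k\ge4$.

Put $\Delta=\log(\psi E/\Pi_k)$. It remains to check that $\Delta<0$.

\emph{Case $k=1$.} Take $\tau=1$, with $g=3$. Then
\[
\Delta\le-0.056+\frac{2d+9}{(2d+1)(8d+12)}.
\]

\emph{Case $k=2$.} Take $\tau=2/3$, so that $\tau-1-\log\tau<0.0722$. By \eqref{eq:psi1},
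\[
\Delta\le-0.1+\frac{5d+7}{9(2d+1)(d+1)}+\frac\delta4.
\]

\emph{Case $k=3$.} Take $\tau=2/3$. By \eqref{eq:psi1},
\[
\Delta\le-0.165+\frac1{2d+1}+\frac\delta4.
\]
In these three cases the right side decreases with $d$ and is negative at $d=4$.

\emph{Case $k\ge4$, $4\le d\le7$.} Take $\tau=4/5$. By \eqref{eq:psi2},
\[
\Delta\le-0.36+0.027(d-1)+2.86\,\delta.
\]
The right side is convex in $d$, and it is negative at $d=4$ and $d=7$.

\emph{Case $k\ge4$, $d\ge8$.} Take $\tau=1$. Then $\Delta\le-0.13+2.17\,\delta<0$.
\end{proof}

\begin{proposition}\label{prop:main}
Every Fano manifold $X\not\cong\PP^n$ of dimension $n\ge2$ satisfies $V(X)\le2n^n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:linear} we may assume that $\cC_x$ is not a union of linear subspaces. Then $d\ge3$ and $1\le r\le k+1$.

If $k=0$, Proposition~\ref{prop:quadric} bounds $\dim R_m$ by the number of lattice points in $m\Sigma$. So $(-K_X)^n\le2n^n$. If $k=1$ and $r=2$, the same bound holds by Lemma~\ref{lem:codim2}. In both cases \eqref{eq:trivial} finishes the proof.

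If $d=3$, there is a single variable $y$, so $r=1$. Thus in the remaining cases, either $d\ge4$ and $k\ge2$, or we have $r=1$ and one of $d=3$, $k=1$ holds. Take $g=2$ in the first situation and $g=3$ in the second. Then apply \eqref{eq:bound} and Lemma~\ref{lem:num}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:A}}]
The manifold $X$ is Fano. Combine Propositions~\ref{prop:analytic} and~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}}]
By Jensen's inequality,
\[
\big\langle(\det\Ric)^p\big\rangle^{1/p}\le\big\langle(\det\Ric)^{1/n}\big\rangle^n,
\]
with equality only if $\det\Ric$ is constant. So the inequality follows from Theorem~\ref{thm:A}.

The function $\det\Ric$ is constant exactly when $\Ric(\Ric(\omega))=\Ric(\omega)$. In that case $X$ is K\"ahler--Einstein, hence K-semistable, and the left side of the theorem equals $(2\pi)^n(-K_X)^n$. The equality statement now follows from \cite{LM}.
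\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:C}}]
Let $v$ be a valuation with $A(v)<1$. The function $\ord_{\cF_v}$ extends to a $\CC^*$-invariant valuation centered at the vertex of $C(X)$. This valuation has log discrepancy $1$ and volume $\int x^{-n-1}\mathrm{DH}_{\cF_v}(dx)$ (see \cite{L17}). Apply this to $\kappa v$, where $\kappa=(n-1)/(n+1)$. We get
\begin{equation}\label{eq:cone}
\hvol(C(X))\le\int(1+\kappa(x-1))^{-n-1}\,\mathrm{DH}_{\cF_v}(dx)\le\Psi(\cF_v),
\end{equation}
because $1+\kappa(x-1)\ge x^\kappa$. Hence $\hvol(C(X))\le V(X)\le2n^n$.

Recall that $\hvol(C(X))=(-K_X)^n$ if and only if $X$ is K-semistable \cite{L17,LX20}. So equality holds for $Q^n$ and $\PP^1\times\PP^{n-1}$.

Conversely, suppose that $\hvol(C(X))=2n^n$. Choose valuations $v_l$ with $\Psi(\cF_{v_l})\to2n^n$. By \eqref{eq:alpha}, the measures $\mathrm{DH}_{\cF_{v_l}}$ are supported in $(0,1+C_X]$. On this interval, the function
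\[
x^{1-n}-(1+\kappa(x-1))^{-n-1}
\]
has a positive lower bound outside any neighborhood of $1$. Its integrals tend to $0$ by \eqref{eq:cone}. So the measures converge to $(-K_X)^n\delta_1$, and the middle term of \eqref{eq:cone} tends to $(-K_X)^n$. Thus
\[
(-K_X)^n=2n^n=\hvol(C(X)).
\]
Therefore $X$ is K-semistable, and \cite{LM} shows that it is $Q^n$ or $\PP^1\times\PP^{n-1}$.
\end{proof}

\begin{example}\label{ex}
Let $X$ be the blowup of $\PP^n$ at a point. Its anticanonical polytope is given by $x_i\ge-1$ and $-1\le x\le1$, where $x=\sum x_i$. On this polytope consider the probability density
\[
\varrho=\frac{n!}{2n^n}\Big(1+\frac xn\Big)^{1-n}.
\]
Under $\varrho$, the function $x$ is uniformly distributed on $[-1,1]$. By symmetry, $\varrho$ has barycenter $0$.

By \cite{BB13}, there is a smooth torus invariant probability volume form $\Omega$ with positive Ricci form whose moment map pushes $\Omega$ forward to $\varrho$. By Yau's theorem, $\Omega$ is the normalized volume form of a K\"ahler form $\omega$. Then
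\[
(\det\Ric)\int_X\omega^n=(2\pi)^n\,2n^n\Big(1+\frac xn\Big)^{n-1}.
\]
So the two sides of the inequality in Theorem~\ref{thm:B} agree at $p=1/(n-1)$. Since $\det\Ric$ is not constant, the inequality fails for every $p>1/(n-1)$.
\end{example}

\end{document}
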